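# A short proof of the modular equality for $m$-ovoids of elliptic quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrilyuk, Metsch and Pavese proved that the parameter of an $m$-ovoid of $\mathcal Q^-(2r+1,q)$ satisfies a quadratic congruence modulo $q+1$. We give a short proof, for all $r$ and $q$, without induction. One character sum attached to the $m$-ovoid is invariant under the $2\times2$ matrices of determinant $\pm1$, and the congruence comes from the order of this group. The same argument proves the modular equality for tight sets of hyperbolic quadrics.

## 1. Introduction

An *$m$-ovoid* of a quadric is a set of its points that meets every generator (maximal subspace of the quadric) in exactly $m$ points.

**Theorem 1** (Gavrilyuk, Metsch, Pavese [7]). *If the elliptic quadric $\mathcal Q^-(2r+1,q)$ has an $m$-ovoid, then $F(m)\equiv0\pmod{q+1}$, where*

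$$
F(m)=\begin{cases}
m^2-m & \text{if $r$ is odd,}\\
m^2 & \text{if $r$ and $q$ are even,}\\
m^2+\frac{q+1}{2}\,m & \text{if $r$ is even and $q$ is odd.}
\end{cases}
$$

**Previous work.** For $r=2$, Segre [9] and Bruen and Hirschfeld [3] had proved the sharper result that a nontrivial $m$-ovoid has $m=(q+1)/2$.

For general $r$, the only proof I know is the one in [7]. It introduces weighted ovoids, derives their intersection formulas with arbitrary subspaces, and shows that they descend to quotient quadrics. A long double count then relates the squared norms in consecutive ranks. An induction on the rank, split by parity, finishes the proof.

That method follows the proofs of the modular equalities for tight sets by Gavrilyuk and Metsch [6] and by Gavrilyuk [5]. De Beule, Mannaert and Smaldore [4] later extended the double count to obtain lower bounds on $m$.

**What is new.** The contribution of this note is the proof. The descent, the norm recursion and the induction are replaced by a single orbit count (Proposition 3), which rests on two symmetries that take a line each to check. It gives the three cases of Theorem 1 as one congruence for the size of the $m$-ovoid $\mathcal O$:

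$$
|\mathcal O|\equiv 2m^2 \pmod{\gcd(2,q-1)\,(q+1)}.
$$

The complete proof is in Section 2. Beyond the standard description of quadrics and their hyperplane sections, it uses only three textbook facts:

- characters are orthogonal;
- elementary matrices generate $\mathrm{SL}_2(q)$;
- a rational algebraic integer is an integer.

Section 3, which is not needed for Theorem 1, deduces the modular equalities of [5, 6] from the same proposition.

**Credit for the ingredients.** Lemma 2 restates the known hyperplane intersection numbers of an $m$-ovoid [1] in terms of characters. For $r=2$ such a restatement appears in [2, Section 2.2]. We prove the lemma from the definition. The sum $A(a,b)$ below is a finite version of Woodward's ambiguity function [11], and its symmetry is an instance of the Weil representation [10]. No result from either theory is used.

## 2. Proof of Theorem 1

Let $V$ be an even-dimensional vector space over $\mathbb F_q$ with a nondegenerate quadratic form $f$. Write

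$$u\cdot v=f(u+v)-f(u)-f(v)$$

for the associated symmetric bilinear form, and $\perp$ for orthogonality. A vector $v$ is *singular* if $f(v)=0$. Points are $1$-dimensional subspaces, and generators are maximal subspaces on which $f$ vanishes. Throughout,

$$d=\gcd(2,q-1).$$

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. The Fourier transform of $g\colon V\to\mathbb Z$ is

$$\hat g(b)=\sum_{v\in V}g(v)\,\psi(v\cdot b).$$

### 2.1. An $m$-ovoid gives an eigenfunction

Let $\mathcal O$ be an $m$-ovoid of $\mathcal Q=\mathcal Q^-(2r+1,q)$. If $r=1$, the generators are points, so $m\in\{0,1\}$ and Theorem 1 holds. Assume $r\ge2$.

For $v\ne0$, put $g(v)=1$ if $\langle v\rangle\in\mathcal O$ and $g(v)=0$ otherwise. Put

$$g(0)=-(q-1)m,$$

so that $g$ sums to zero on every generator.

**Lemma 2.** *We have $|\mathcal O|=m(q^{r+1}+1)$ and $\hat g=-q^{r+1}g$.*

*Proof.* Let $\theta=(q^r-1)/(q-1)$ be the number of points of a generator. All points of a nonsingular quadric lie on equally many generators, so we can count points of $\mathcal O$ by averaging over generators. We use the standard point counts for quadrics [8, Chapter 1].

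The quadric $\mathcal Q$ has $\theta(q^{r+1}+1)$ points, and a proportion $m/\theta$ of them lie in $\mathcal O$. This gives $|\mathcal O|$. Now let $P=\langle b\rangle$ be any point of the ambient space.

- If $P\notin\mathcal Q$, then $\mathcal Q\cap b^\perp$ is a parabolic quadric of rank $r$ with $\theta(q^r+1)$ points. Its generators are generators of $\mathcal Q$, so a proportion $m/\theta$ of these points lie in $\mathcal O$.
- If $P\in\mathcal Q$, then $\mathcal Q\cap b^\perp$ is a cone with vertex $P$ over $\mathcal Q^-(2r-1,q)$. It has $(\theta-1)(q^r+1)$ points other than $P$. The generators through $P$ cover them evenly, so a proportion $(m-g(b))/(\theta-1)$ of them lie in $\mathcal O$.

In both cases $|\mathcal O\cap b^\perp|=m(q^r+1)-q^rg(b)$.

The sum of $\psi(v\cdot b)$ over the nonzero vectors $v$ of a point is $q-1$ if that point lies in $b^\perp$, and $-1$ otherwise. Hence, for all $b\in V$,

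$$\hat g(b)=g(0)+q\,|\mathcal O\cap b^\perp|-|\mathcal O|. \tag{1}$$

For $b\ne0$ this equals $-q^{r+1}g(b)$. For $b=0$ it equals $(q-1)(|\mathcal O|-m)=-q^{r+1}g(0)$. $\square$

### 2.2. The orbit count

In the following proposition, $f$ may be elliptic or hyperbolic.

**Proposition 3.** *Let $g\colon V\to\mathbb Z$ vanish on nonsingular vectors and satisfy $g(-v)=g(v)$ and $\hat g=\lambda g$ with $\lambda\ne0$. Let $G$ be a generator, with $|G|$ vectors. Then the integer*

$$
I=q\sum_{v\in V}g(v)^2-(q+1)\,|G|\sum_{v\in G}g(v)^2+|G|\Big(\sum_{v\in G}g(v)\Big)^2
$$

*is divisible by $d\,q(q^2-1)$.*

*Proof.* For $a,b\in G$, define the algebraic integer

$$A(a,b)=\sum_{v\in V}g(v)\,g(a-v)\,\psi(v\cdot b).$$

**Two symmetries.** In a nonzero term, the vectors $a$, $v$ and $a-v$ are all singular, so $v\cdot a=0$. Therefore

$$A(a,b+ta)=A(a,b)\qquad(t\in\mathbb F_q). \tag{2}$$

Substituting $g(a-v)=\lambda^{-1}\hat g(a-v)$ gives

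$$A(a,b)=\lambda^{-1}\sum_{u,v\in V}g(u)\,g(v)\,\psi(u\cdot a+v\cdot b-u\cdot v).$$

Exchanging $u$ and $v$ shows that

$$A(a,b)=A(b,a). \tag{3}$$

Let $2\times2$ matrices $M$ act on $G\times G$ by $(a,b)\mapsto(a,b)M$. By (2) and (3), $A$ is invariant under the upper and lower elementary matrices, which generate $\mathrm{SL}_2(q)$. It is also invariant under the swap, which has determinant $-1$. So $A$ is invariant under the group $\Gamma$ of matrices of determinant $\pm1$, whose order is $d\,q(q^2-1)$.

The group $\Gamma$ acts freely on the linearly independent pairs $(a,b)$. Hence the sum of $A$ over these pairs is $|\Gamma|$ times an algebraic integer. It suffices to show that this sum is $I$, for then $I/|\Gamma|$ is a rational algebraic integer.

**The sum over independent pairs.** The sum $\sum_{b\in G}\psi(v\cdot b)$ is $|G|$ for $v\in G^\perp$ and $0$ otherwise. Since $G$ is maximal, every singular vector of $G^\perp$ lies in $G$. Thus

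$$\sum_{b\in G}A(a,b)=|G|\sum_{v\in G}g(v)\,g(a-v). \tag{4}$$

Summing (4) over $a\in G$ shows that the sum of $A$ over all pairs is $|G|\big(\sum_{v\in G}g(v)\big)^2$.

The dependent pairs form the union of $q+1$ subspaces of $G\times G$, namely $\{(0,b):b\in G\}$ and $\{(b,tb):b\in G\}$ for $t\in\mathbb F_q$. Any two of these meet only in $(0,0)$. Also $A(b,tb)=A(0,b)$, by (2) and (3). Using (4) with $a=0$, the sum of $A$ over the dependent pairs is therefore

$$
(q+1)\sum_{b\in G}A(0,b)-qA(0,0)=(q+1)\,|G|\sum_{v\in G}g(v)^2-q\sum_{v\in V}g(v)^2.
$$

Subtracting this from the sum over all pairs gives $I$. $\square$

### 2.3. Conclusion

By Lemma 2, Proposition 3 applies to the function $g$ of Section 2.1, with $|G|=q^r$. Put $k=(q-1)m^2$. Then

$$
\sum_{v\in V}g(v)^2=(q-1)(k+|\mathcal O|),\qquad
\sum_{v\in G}g(v)^2=(q-1)(k+m),\qquad
\sum_{v\in G}g(v)=0.
$$

Dividing $I$ by $q(q-1)$, we obtain

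$$k+|\mathcal O|\equiv(q+1)\,q^{r-1}(k+m)\pmod{d(q+1)}.$$

We have $q^{r-1}(k+m)\equiv m^2\pmod d$, because $q$ is odd and $k$ is even when $d=2$. Hence

$$|\mathcal O|\equiv(q+1)m^2-k=2m^2\pmod{d(q+1)}. \tag{5}$$

Modulo $d(q+1)$ we have $q^2\equiv1$. So $|\mathcal O|=m(q^{r+1}+1)$ is congruent to $2m$ if $r$ is odd, and to $(q+1)m$ if $r$ is even. In each of the three cases, (5) therefore says that $2F(m)\equiv0\pmod{d(q+1)}$.

If $q$ is odd, divide this congruence by $2$. If $q$ is even, $2$ is invertible modulo $q+1$. Either way $F(m)\equiv0\pmod{q+1}$, which proves Theorem 1. $\blacksquare$

## 3. The same argument for tight sets

Write $\theta_j=(q^{j+1}-1)/(q-1)$. A set $\mathcal T$ of points of the hyperbolic quadric $\mathcal Q^+(2n+1,q)$ is *$x$-tight* if $|\mathcal T|=x\theta_n$ and

$$|\mathcal T\cap P^\perp|=x\theta_{n-1}+q^n\,|\mathcal T\cap\{P\}|$$

for every point $P$ of the quadric. For $n=2$, these sets correspond to the Cameron–Liebler line classes of $\mathrm{PG}(3,q)$.

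**Theorem 4** ([6] for $n=2$; [5] in general). *If an $x$-tight set $\mathcal T$ of $\mathcal Q^+(2n+1,q)$ meets a generator $G$ in $w$ points, then, modulo $q+1$,*

$$\binom x2+w(w-x)\equiv0\ \text{ for even } n,\qquad w(w-x)\equiv0\ \text{ for odd } n.$$

*Proof.* Put $g(0)=x$. For $v\ne0$, put $g(v)=1$ if $\langle v\rangle\in\mathcal T$ and $g(v)=0$ otherwise.

Formula (1), with $\mathcal T$ in place of $\mathcal O$, gives $\hat g(b)=q^{n+1}g(b)$ for every singular $b$, including $b=0$. These values already account for the whole sum in Parseval's identity

$$\sum_{b\in V}|\hat g(b)|^2=q^{2n+2}\sum_{v\in V}g(v)^2.$$

So $\hat g$ vanishes on nonsingular vectors, and $\hat g=q^{n+1}g$.

Apply Proposition 3, with $|G|=q^{n+1}$ and

$$
\sum_{V}g^2=x^2+(q^{n+1}-1)x,\qquad
\sum_Gg^2=x^2+(q-1)w,\qquad
\sum_Gg=x+(q-1)w.
$$

It shows that $d(q+1)$ divides

$$
\frac{I}{q(q-1)}=2\left[q^nw(x-w)+q^n(q+1)\binom w2-\theta_n\binom x2\right].
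$$

As in Section 2.3, $q+1$ then divides the bracket. Modulo $q+1$, the pair $(q^n,\theta_n)$ is $(1,1)$ for even $n$ and $(-1,0)$ for odd $n$. This gives both congruences. $\square$
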